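\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ctr}{\mathsf{ctr}}

\title{An 8-Approximation for Matroid Median with a Single Rounding Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em matroid median} problem asks for an independent set of facilities that minimizes
the opening costs plus the demand-weighted distances from the clients to the open
facilities. Swamy~\cite{Swamy16} showed that its natural LP relaxation can be rounded at a
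loss of a factor of 8. We give a short proof of this theorem, including its
Lagrangian-multiplier-preserving form. The algorithm picks centers greedily, pairs them
greedily, and rounds once. It needs no half-integral solution, no iterated rounding, and no
hierarchy of distance scales.
\end{abstract}

\section{Introduction}
An instance of {\em matroid median} consists of facilities $\F$ and clients $\D$ in a finite
metric space with distances $c$, opening costs $f_i\geq 0$, demands $d_j\geq 0$, and a matroid
on $\F$, given by an independence oracle. Write $c(j,S)=\min_{i\in S}c_{ij}$. The task is to
find an independent set $S$ minimizing $\sum_{i\in S}f_i+\sum_{j\in\D}d_j\,c(j,S)$.

The problem was introduced, without opening costs, by Krishnaswamy et al.~\cite{KKNSS11}, who
obtained a ratio of 16. Charikar and Li~\cite{CL12} obtained 9, and Swamy~\cite{Swamy16}
obtained 8. Swamy's algorithm is deterministic, allows opening costs, and is measured against
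the LP optimum. It is also {\em Lagrangian-multiplier preserving} (LMP): the bound still holds
when the opening cost of the output is counted eight times.

We reprove this result with all of these features (Theorem~\ref{main}). We do not treat the
penalty, two-matroid, and knapsack variants also studied in~\cite{Swamy16}. The proof is
simpler in two respects.
\begin{itemize}
\item {\em There is one rounding step.} The proof in~\cite{Swamy16} rounds to a half-integral
solution, gives each center a primary and a secondary facility, clusters again, and rounds
again. It then compares two tailored objective functions case by case. We go from the LP
solution directly to an integral one.
\item {\em The analysis is local.} Each client is compared with its own LP cost, by looking at
no more than three centers. This takes three short lemmas, which use only the triangle
inequality and Markov's inequality.
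\end{itemize}

The outline of our algorithm is that of Charikar and Li~\cite{CL12}: choose centers as
in~\cite{CGTS02}, give them disjoint sets of nearby facilities, match them greedily, and sample
a solution that opens a facility for each matched pair. Two additions take this outline from
9 to 8. The first is a different order for the matching. It is inspired by the second
clustering in~\cite{Swamy16}, which also adds center-to-facility distances to the distance
between two centers. There these distances are read off a half-integral solution; we show that
one number per center, computed from the original LP solution, can take their place. The second
addition is the observation that the new order can fall short only for a client that is
unusually close to its center (Lemma~\ref{close}).

Better constants are known by methods with more parts. Krishnaswamy, Li, and
Sandeep~\cite{KLS18} prove a ratio of $7.081$, stated for instances without opening costs.
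They split facilities into copies, round distances to a randomly shifted geometric sequence,
and solve a series of LPs while shrinking balls and exchanging constraints. Very recently,
Etesami~\cite{Etesami26} obtained $1+2e$ for data placement, a special case of matroid median.
His algorithm also rounds only once. It builds a partition at every scale of a shifted
geometric sequence and links the partitions in a layered flow network. We use one fixed ball
per center and do not discretize distances.

\section{The LP relaxation}\label{lp}
Let $r$ be the rank function of the matroid, and write $z(A)=\sum_{i\in A}z_i$. We use the
relaxation of~\cite{KKNSS11,Swamy16}, in which $y_i$ is the extent to which facility $i$ is
open and $x_{ij}$ is the extent to which it serves client $j$.
\begin{alignat}{2}
\min\quad & \sum_i f_iy_i+\sum_j d_j\sum_i c_{ij}x_{ij} \tag{P}\label{P}\\
\text{s.t.}\quad & \sum_i x_{ij}=1 && \forall j\in\D \notag\\
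& y(A)\leq r(A) && \forall A\subseteq\F \notag\\
& 0\leq x_{ij}\leq y_i && \forall i\in\F,\ j\in\D. \notag
\end{alignat}
Fix an optimal solution $(x,y)$, of value $\OPT$, and put $C_j=\sum_i c_{ij}x_{ij}$. Serving
each client from its nearest facilities first does not raise the cost, so we may assume that
\begin{equation}\label{nearest}
x_{i'j}>0\ \text{ and }\ c_{ij}<c_{i'j}\quad\Longrightarrow\quad x_{ij}=y_i.
\end{equation}

We need one classical integrality fact, which goes back to Edmonds~\cite{Edmonds70}.
Appendix~\ref{app} recalls its proof. A family of sets is {\em laminar} if any two of its
members are disjoint or nested.

\begin{lemma}\label{integral}
Let $\Lc$ be a laminar family of subsets of $\F$. The polytope obtained from
$\{z\in\R_+^{\F}: z(A)\leq r(A)\ \forall A\subseteq\F\}$ by imposing integer lower or upper
bounds on $z(L)$ for $L\in\Lc$ has integral vertices. Hence its vertices are incidence vectors
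of independent sets.
\end{lemma}

The rank constraints can be separated by submodular-function minimization. By the ellipsoid
method~\cite[Chapter 6]{GLS88}, we can therefore do the following in deterministic polynomial
time: solve \eqref{P}, find an optimal vertex of a polytope as in Lemma~\ref{integral} for a
linear objective, and write a given rational point of such a polytope as a convex combination
of at most $|\F|+1$ vertices.

\section{An 8-approximation algorithm with one rounding step}\label{round}

\subsection{Overview of the algorithm}
We construct a random independent set $S$ with
\begin{equation}\label{goal}
\Pr[i\in S]\leq y_i\quad\forall i\in\F,\qquad\qquad
\E[c(k,S)]\leq 8C_k\quad\forall k\in\D.
\end{equation}
It takes at most $|\F|+1$ values, so we can try them all.

Each client $k$ is attached to a center $j$ within distance $4C_k$. Each center owns a ball
whose radius $R_j$ is half the distance to the nearest other center. If $S$ misses this ball,
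then $j$ travels to that neighbor, on to the neighbor's partner in the matching, and out to a
facility in the partner's ball. When the matching is ordered by distance, this trip has length
at most $2R_j+2R_j+R_j$. That gives $5C_j$ for a center and $9C_k$ for a client.

To save one unit, we remove the cost of the last leg. We give each ball a {\em nominal radius}
and include it in the matching order, so that a center loses its neighbor only to a partner
that is nominally at least as close. The nominal radius bounds the expected last leg whenever
$j$ needs the trip with probability at least $\frac16$. If $j$ needs it less often, then either
the error is affordable, or $R_j$ is so large that $k$ must be much closer to $j$ than $4C_k$.

\subsection{The rounding procedure}

\paragraph{Step I: Choosing centers and balls.}
Scan the clients in nondecreasing order of $C_k$. If some center $j$ chosen earlier has
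$c_{jk}\leq 4C_k$, set $\ctr(k)=j$. Otherwise make $k$ a center and set $\ctr(k)=k$. Let $D$ be
the set of centers. Then
\begin{equation}\label{filter}
C_j\leq C_k\quad\text{and}\quad c_{jk}\leq 4C_k\qquad\text{whenever } j=\ctr(k),
\end{equation}
and distinct centers $j,\ell$ satisfy $c_{j\ell}>4\max\{C_j,C_\ell\}$.

If $D=\{j\}$, let $S=\{i\}$ with probability $x_{ij}$. This set is independent, because
$x_{ij}>0$ forces $r(\{i\})=1$. Also $\E[c(k,S)]\leq c_{jk}+C_j\leq 5C_k$, so \eqref{goal}
holds. From now on assume $|D|\geq 2$. For $j\in D$ define
\[
R_j=\tfrac12\min_{\ell\in D\setminus\{j\}}c_{j\ell},\qquad
U_j=\{i\in\F: c_{ij}<R_j\},\qquad
a_j=\sum_{i\in U_j}c_{ij}x_{ij},\qquad
p_j=\sum_{i\notin U_j}x_{ij}.
\]
The balls $U_j$ are disjoint, since $R_j+R_\ell\leq c_{j\ell}$. Facilities outside $U_j$ are at
distance at least $R_j>2C_j$ from $j$, so
\begin{equation}\label{budget}
a_j+p_jR_j\leq C_j\qquad\text{and}\qquad p_j<\tfrac12.
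\end{equation}

\paragraph{Step II: Pairing the centers.}
The {\em nominal radius} of $j\in D$, and the {\em length} of a pair of distinct centers, are
\[
\rho_j=\min\{R_j,\,6a_j\},\qquad\qquad w(j,\ell)=\rho_j+c_{j\ell}+\rho_\ell.
\]
Scan all pairs in nondecreasing order of length, and keep a pair if it is disjoint from the
pairs already kept.

\paragraph{Step III: Rounding.}
Set $y'_i=x_{ij}$ if $i\in U_j$ for some $j\in D$, and $y'_i=0$ otherwise. Then $y'\leq y$ and
$y'(U_j)=1-p_j>\frac12$. Hence $y'$ belongs to
\[
\Qc=\left\{z\in\R_+^{\F}:\
\begin{aligned}
&z(A)\leq r(A)\ \ \forall A\subseteq\F,\qquad z(U_j)\leq 1\ \ \forall j\in D,\\
&z(U_j\cup U_\ell)\geq 1\ \text{ for every kept pair }\{j,\ell\}
\end{aligned}\right\}.
\]
The balls and the unions for kept pairs form a laminar family. By Lemma~\ref{integral}, we can
write $y'$ as a convex combination of independent sets whose incidence vectors lie in $\Qc$.
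Draw $S$ according to the coefficients. Then $\Pr[i\in S]=y'_i\leq y_i$.

\subsection{Analysis}
For $j\in D$, let $Z_j$ be the indicator of the event $S\cap U_j=\emptyset$. Let $X_j$ be the
distance from $j$ to the facility in $S\cap U_j$, or 0 if there is none. Since
$|S\cap U_j|\leq 1$,
\begin{equation}\label{moments}
\E[Z_j]=p_j,\qquad \E[X_j]=a_j,\qquad 0\leq X_j\leq R_j.
\end{equation}
We assume nothing about correlations between different balls. Lemma~\ref{trip} bounds the trip
that a center makes when its ball is empty. Lemma~\ref{center} takes expectations, and
Lemma~\ref{close} deals with large balls.

\begin{lemma}\label{trip}
For every $j\in D$ there is a center $\ell$, not depending on $S$, such that
$\rho_\ell\leq R_j$, $R_\ell\leq 2R_j$, and
\[
c(j,S)\leq X_j+Z_j\,(4R_j+\rho_j-\rho_\ell+X_\ell).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the center nearest to $j$ other than $j$, so $c_{j\sigma}=2R_j$ and
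$R_\sigma\leq R_j$. By the greedy rule, some kept pair $\{v,\ell\}$ has $v\in\{j,\sigma\}$ and
$w(v,\ell)\leq w(j,\sigma)$. Let $u$ be the element of $\{j,\sigma\}$ other than $v$. Cancelling
$\rho_v$ gives
\begin{equation}\label{cancel}
c_{v\ell}+\rho_\ell\leq 2R_j+\rho_u\leq 3R_j.
\end{equation}
As $\rho_\ell\leq R_\ell\leq c_{v\ell}/2$, we get $\rho_\ell\leq R_j$ and $R_\ell\leq 2R_j$.
We also get
\[
c_{j\ell}+\rho_\ell\leq 4R_j+\rho_j.
\]
This is immediate from \eqref{cancel} if $v=j$. If $v=\sigma$, then $u=j$, and we add
$c_{j\sigma}=2R_j$ to the first inequality of \eqref{cancel}.

If $Z_j=0$, then $c(j,S)\leq X_j$. If $Z_j=1$, then $S$ meets $U_v\cup U_\ell$ but not $U_j$,
so it meets $U_\sigma$ or $U_\ell$. In the first case $c(j,S)\leq 3R_j\leq 4R_j-\rho_\ell$. In
the second, $c(j,S)\leq c_{j\ell}+X_\ell\leq 4R_j+\rho_j-\rho_\ell+X_\ell$.
\end{proof}

\begin{lemma}\label{center}
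Every $j\in D$ satisfies
\[
\text{\rm (i)}\ \ \E[c(j,S)]\leq 4a_j+6p_jR_j,\qquad\qquad
\text{\rm (ii)}\ \ \E[c(j,S)]\leq 3C_j+\max\{C_j,\,R_j/6\}.
\]
\end{lemma}

\begin{proof}
Write $a,p,R$ for $a_j,p_j,R_j$, and take $\ell$ from Lemma~\ref{trip}. By \eqref{moments} we
have $\E[Z_jX_\ell]\leq\min\{pR_\ell,a_\ell\}$. Since $\rho_j\leq 6a$, Lemma~\ref{trip} gives
\begin{equation}\label{expect}
\E[c(j,S)]\leq(1+6p)a+4pR-p\rho_\ell+\min\{pR_\ell,\,a_\ell\}.
\end{equation}
Part (i) follows from $p<\frac12$ and $R_\ell\leq 2R$.

For (ii), let $q=\max\{p,\frac16\}$. Then
$\min\{pR_\ell,a_\ell\}\leq q\min\{R_\ell,6a_\ell\}=q\rho_\ell$. As $\rho_\ell\leq R$, the
right side of \eqref{expect} is at most $(1+6p)a+4pR+(q-p)R$. Now apply \eqref{budget}. If
$p\geq\frac16$, this is at most $4a+4pR\leq 4C_j$. If $p<\frac16$, it is at most
$2a+3pR+R/6\leq 3C_j+R/6$.
\end{proof}

\begin{lemma}\label{close}
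Let $k\in\D$ and $j=\ctr(k)$. If $R_j>6C_k$ and $p_j>0$, then $c_{jk}\leq 2C_k+2a_j$.
\end{lemma}

\begin{proof}
We may assume $c_{jk}>2C_k$. Let $N=\{i: c_{ik}\leq 2C_k\}$. Markov's inequality gives
$\sum_{i\in N}x_{ik}\geq\frac12$. By \eqref{filter}, every $i\in N$ has
$c_{jk}-2C_k\leq c_{ij}\leq 6C_k<R_j$, so $N\subseteq U_j$. Since $p_j>0$, client $j$ uses a
facility outside $U_j$. Thus \eqref{nearest} gives $x_{ij}=y_i\geq x_{ik}$ for all $i\in N$, and
\[
a_j\geq\sum_{i\in N}c_{ij}x_{ik}\geq\tfrac12\,(c_{jk}-2C_k).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
One can find in deterministic polynomial time an independent set $S$ with
\[
8\sum_{i\in S}f_i+\sum_{k\in\D}d_k\,c(k,S)\leq 8\cdot\OPT.
\]
In particular, $S$ is a matroid-median solution of cost at most $8\cdot\OPT$.
\end{theorem}

\begin{proof}
We first complete the proof of \eqref{goal}. Let $k\in\D$ and $j=\ctr(k)$. Then
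$c(k,S)\leq c_{jk}+c(j,S)$, and \eqref{filter} gives $c_{jk}\leq 4C_k$ and $C_j\leq C_k$.

If $p_j=0$ or $R_j\leq 6C_k$, then part (i) or part (ii) of Lemma~\ref{center}, respectively,
gives $\E[c(j,S)]\leq 4C_k$. Hence $\E[c(k,S)]\leq 8C_k$. Otherwise, Lemma~\ref{close},
Lemma~\ref{center}(i), and \eqref{budget} give
\[
\E[c(k,S)]\leq(2C_k+2a_j)+(4a_j+6p_jR_j)\leq 2C_k+6C_j\leq 8C_k.
\]

By \eqref{goal}, the left side of the claimed inequality has expectation at most
$8\sum_if_iy_i+8\sum_kd_kC_k=8\cdot\OPT$. Evaluate it on each of the at most $|\F|+1$ possible
sets $S$, and return the best one.
\end{proof}

\begin{remark}
One linear optimization over $\Qc$ can replace the convex decomposition. On the vertices of
$\Qc$, both $X_j=\sum_{i\in U_j}c_{ij}z_i$ and $Z_j=1-z(U_j)$ are affine in $z$. The only
nonlinear term in Lemma~\ref{trip} is $Z_jX_\ell$. Replace it by $R_\ell Z_j$ or by $X_\ell$,
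whichever is smaller at $y'$. This gives an affine upper bound $A_j(z)$ on $c(j,S)$, and
$A_j(y')$ is at most the right side of \eqref{expect}. So any vertex of $\Qc$ minimizing
$8\sum_if_iz_i+\sum_kd_kA_{\ctr(k)}(z)$ satisfies the inequality of Theorem~\ref{main}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{integral}}\label{app}
This is the standard uncrossing argument. Let $z$ be a vertex, and call $A\subseteq\F$
{\em tight} if $z(A)=r(A)$. By submodularity of $r$, unions and intersections of tight sets are
tight. Take a maximal chain $\emptyset=A_0\subset A_1\subset\dots\subset A_m$ of tight sets,
and let $T$ be any tight set. The sets $A_m\cup T$ and $A_{s-1}\cup(T\cap A_s)$ are tight. By
maximality, $T\subseteq A_m$, and $T$ either contains or avoids each $A_s\setminus A_{s-1}$. So
the equations of the chain imply $z(T)=r(T)$.

Therefore $z$ is the unique solution of a linear system with integer right-hand side whose rows
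come from two laminar families: the chain, and $\Lc$ together with the singletons. The
incidence matrix of a union of two laminar families is totally
unimodular~\cite[Section 41.4]{Schrijver03}, so $z$ is integral. Since
$z_i\leq r(\{i\})\leq 1$, it is the incidence vector of a set $S$. Finally,
$|S|=z(S)\leq r(S)$ shows that $S$ is independent. \qed

\end{document}
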